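# A short proof of the Ball–Vilar theorem on Hermitian self-orthogonal Reed–Solomon codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ball and Vilar characterised the lengths of Hermitian self-orthogonal generalised Reed–Solomon codes and determined the least one, proving a conjecture of Grassl and Rötteler. We give a short, self-contained proof of both results. The hard part, the lower bound, reduces to the fact that a self-orthogonal subspace has at most half the ambient dimension. In a separate final section we construct such codes of length $q^2+1$ and dimension $q-1$ for every even $q\ge 8$, which settles the case Ball and Vilar left open.

## 1. Introduction

Let $q$ be a prime power, $K=\mathbb F_{q^2}$ and $\bar x=x^q$. For $f\in K[X]$ of degree less than $k$, let $f(\infty)$ be the coefficient of $X^{k-1}$. An $[n,k]$ *generalised Reed–Solomon (GRS) code* is a code

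$$
\{(v_xf(x))_{x\in S} : f\in K[X],\ \deg f<k\}, \tag{1}
$$

where $S\subseteq K\cup\{\infty\}$ has $n\ge k$ elements and all $v_x\in K^*$. These are the "truncated generalised Reed–Solomon codes" of [3]. A code is *self-orthogonal* if the Hermitian form $\sum_x u_x\bar w_x$ vanishes on it.

**Theorem 1 (Ball–Vilar [3]).** *Let $1\le k\le q-1$.*

**(a)** *For $1\le n\le q^2$, a self-orthogonal $[n,k]$ GRS code exists if and only if there is $g\in K[X]$ with $\deg g<q(q-k)$ such that $g+g^q$ has exactly $q^2-n$ distinct zeros in $K$.*

**(b)** *The least length of a self-orthogonal GRS code of dimension $k$ is*

$$
\begin{cases}
2k & \text{if } k\le q/2,\\
2m(k+1-m) & \text{if } k>q/2,\text{ where } m=\lceil q/2\rceil .
\end{cases}
$$

*In dimension $k=q$, the least length is $q^2+1$.*

The second value in (b) is $q(k+1-q/2)$ for even $q$, and $(q+1)(k-(q-1)/2)$ for odd $q$.

### Previous work

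Grassl and Rötteler [6, Conjecture 11] conjectured (b), as the minimum distance of Rains's puncture code [9]. They stated it for certain constacyclic codes, which Ball [2] showed to be GRS codes. They noted that the Hartmann–Tzeng and Roos bounds fall short of it in general.

The only proof of the full theorem that I know is that of Ball and Vilar. They obtain (a) from two successive polynomial descriptions of the puncture code. They then prove the lower bound in (b) by bounding the number of zeros of $g+g^q$. This takes four cases. Each needs its own auxiliary multiplier polynomial, a count of linear conditions, and degree estimates modulo $X^{q^2}-X$.

Zhao and Ma [10] recently gave a rank argument for the special consequence that $n=2k$ forces $n\le q+1$.

### What is new

The main contribution is the proof of the lower bound in Section 3. It consists of one identity, the Vandermonde determinant and a count of integers. It uses no auxiliary polynomial, does not depend on (a), and does not distinguish even from odd $q$.

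Bounding a weight by the ranks of orthogonal families of monomials is a classical idea, the "AB method" of van Lint and Wilson [8]. Rectangles of exponents also occur in the multipliers of [3]. The point here is that such a rectangle is self-orthogonal, and that counting its exponents below $n$ already gives the sharp bound.

Section 4 shortens the proof of (a) by using the power sums of [3] on $K$-valued functions and taking a trace at the end, in the manner of Delsarte [4]. The reduction in Section 2 comes from [9, 3], and the extremal examples in Section 5 are those of [3]. Both are proved here in full.

Finally, we strengthen the remaining result of [3].

**Theorem 2.** *For every $q=2^h$ with $h\ge3$, there is a self-orthogonal $[q^2+1,\,q-1]$ GRS code.*

This was reported for $3\le h\le7$ in [6] and proved for odd $h$ in [3]. The even values $h\ge8$ are posed as an open problem in [3, Section 7]. For $q=4$ no such code exists, by a computation of Ball [1]. The proof of Theorem 2, in Section 6, is not needed for Theorem 1.

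## 2. Reduction to linear equations

Let $P_k$ be the set of functions $\lambda:K\to\mathbb F_q$ satisfying

$$
\sum_{x\in K}\lambda(x)\,x^i\bar x^{\,j}=0\qquad(0\le i,j<k), \tag{2}
$$

where $0^0=1$. The *weight* of $\lambda$ is the size of its support.

**Lemma 3.** *For $1\le n\le q^2$, a self-orthogonal $[n,k]$ GRS code exists if and only if $P_k$ has an element of weight $n$.*

*Proof.* We may assume $S\subseteq K$ in (1). Indeed, if $\infty\in S$, pick $c\in K\setminus S$. The map $f\mapsto f^*=X^{k-1}f(c+1/X)$ permutes the polynomials of degree less than $k$, and

$$
f(\infty)=f^*(0),\qquad f(x)=(x-c)^{k-1}f^*\bigl(1/(x-c)\bigr).
$$

This presents the same code with evaluation points in $K$.

For $S\subseteq K$, put $\lambda(x)=v_x\bar v_x$ on $S$ and $\lambda=0$ elsewhere. Self-orthogonality, tested on monomials, is exactly (2). Every $\mathbb F_q$-valued function with support $S$ arises in this way, because the norm $K^*\to\mathbb F_q^*$ is onto. The condition $n\ge k$ is automatic, since otherwise (1) is all of $K^n$, which is not self-orthogonal. ∎

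## 3. The lower bound

Let $k\le q-1$, and let $\lambda\in P_k$ have support $S$ of size $n\ge1$.

**Lemma 4.** *Let $a,b\ge1$ with $a+b\le k+1$. Then at most $n/2$ elements of*

$$
E(a,b)=\{\,i+qj : 0\le i<a,\ 0\le j<b\,\}
$$

*are less than $n$.*

*Proof.* The Hermitian form $\langle u,w\rangle=\sum_{x\in S}\lambda(x)u(x)\overline{w(x)}$ on $K^S$ is nondegenerate. For $i,i'<a$ and $j,j'<b$, equation (2) gives

$$
\langle x^{i+qj},\,x^{i'+qj'}\rangle=\sum_{x\in S}\lambda(x)\,x^{i+j'}\,\bar x^{\,i'+j}=0,
$$

because $i+j'$ and $i'+j$ are at most $a+b-2<k$. So the functions $x^e$ with $e\in E(a,b)$ span a self-orthogonal subspace, whose dimension is at most $n/2$. Those with $e<n$ are linearly independent on $S$, by Vandermonde. ∎

Taking $(a,b)=(k,1)$ gives $\min(k,n)\le n/2$, so $n\ge 2k$.

Now let $k>q/2$. Put $m=\lceil q/2\rceil$ and $t=k+1-m$, and write $n=sq+r$ with $0\le r<q$. Suppose that $s<t$.

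* If $r>0$, then $E(m,t)$ has $sm+\min(m,r)>sq/2+r/2=n/2$ elements less than $n$.
* If $r=0$, then $E(m+1,s)$ has $s(m+1)>n/2$ elements less than $n$.

Both contradict Lemma 4, since $m+1+s\le m+t=k+1$. Hence $s\ge t$. All $mt$ elements of $E(m,t)$ are then less than $n$, and Lemma 4 gives

$$
n\ge 2mt=2m(k+1-m).
$$

With Lemma 3, this proves the lower bound in Theorem 1(b).

## 4. The polynomial criterion

We use the standard power sums

$$
\sum_{x\in K}x^e=
\begin{cases}
-1&\text{if } e=q^2-1,\\
0&\text{for all other } e \text{ with } 0\le e<2(q^2-1).
\end{cases} \tag{3}
$$

Let $k\le q-1$, and let $V$ be the space of functions on $K$ given by polynomials of degree less than $q(q-k)$. By Lemma 3, Theorem 1(a) follows from the identity

$$
P_k=\{g+\bar g: g\in V\}. \tag{4}
$$

To prove it, write an arbitrary function $\lambda:K\to K$ as a polynomial of degree less than $q^2$, that is, as $\sum_{0\le r,s<q}c_{r,s}\,x^r\bar x^{\,s}$. By (3), the sum in (2) equals $-c_{q-1-i,\,q-1-j}$. So (2) holds exactly when every monomial of $\lambda$ has $s<q-k$ or $r<q-k$. Equivalently, $\lambda=A+\bar B$ with $A,B\in V$. In particular, $g+\bar g\in P_k$ for all $g\in V$.

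Conversely, suppose that $\lambda=A+\bar B$ takes values in $\mathbb F_q$. Choose $\theta\in K$ with $\theta+\bar\theta=1$. Then

$$
\lambda=\theta\lambda+\overline{\theta\lambda}=g+\bar g,\qquad\text{where } g=\theta A+\bar\theta B\in V.
$$

This proves (4) and Theorem 1(a).

## 5. The bound is attained

**The case $k\le q/2$.** Fix $2k$ points of $\mathbb F_q$. For functions supported on these points, (2) consists of the $2k-1$ equations $\sum\lambda(x)x^e=0$, $0\le e\le 2k-2$, over $\mathbb F_q$. So there is a nonzero solution of weight at most $2k$.

**The case $q/2<k<q$.** Keep $m$ and $t$ as in Section 3, and define $\pi$, $g_0$ and $T\subseteq\mathbb F_q$ by the table below. Here $\operatorname{tr}$ is the trace from $\mathbb F_q$ to $\mathbb F_2$.

| | $q$ even | $q$ odd |
|---|---|---|
| $\pi$ | $x+\bar x$ | $x\bar x$ |
| $g_0$ | $x+x^2+x^4+\dots+x^{m}$ | $x^m$ |
| $g_0+\bar g_0$ | $\operatorname{tr}\pi$ | $x^m(1+\pi^{(q-1)/2})$ |
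| $T$ | the elements of trace $1$ | the nonzero squares |

In both columns, $g_0+\bar g_0$ has support $\pi^{-1}(T)$, the set $T$ has $q-m$ elements, and $\pi$ takes each value in $T$ exactly $2m$ times. Choose $R\subset T$ with $|R|=q-k-1$ and put

$$
g=g_0\prod_{e\in R}(\pi-e).
$$

Then $\deg g\le m+(q+1)(q-k-1)=q(q-k)-t$, so $g+\bar g\in P_k$ by (4). Since $\pi$ takes values in $\mathbb F_q$, we have $g+\bar g=(g_0+\bar g_0)\prod_{e\in R}(\pi-e)$. Its weight is $2m\,|T\setminus R|=2mt$.

**The case $k=q$.** Here (2) says that $\sum\lambda(x)x^e=0$ for all $0\le e<q^2$. So $P_q=0$ by Vandermonde, and no length $n\le q^2$ occurs. The code with $S=K\cup\{\infty\}$ and all $v_x=1$ is self-orthogonal. Indeed, by (3) the only nonzero sum $\sum_{x\in K}x^i\bar x^{\,j}$ with $i,j<q$ is the value $-1$ at $i=j=q-1$, and the coordinate at $\infty$ cancels it.

This completes the proof of Theorem 1. ∎

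## 6. Length $q^2+1$: proof of Theorem 2

Let $q=2^h$ with $h\ge3$. It suffices to find $g\in K[X]$ of degree less than $q$ such that

$$
\lambda(x)=x\bar x+g(x)+\overline{g(x)}
$$

has no zero in $K$. Indeed, by (3) and (4), for $i,j\le q-2$ the sum $\sum_{x\in K}\lambda(x)x^i\bar x^{\,j}$ is $-1$ if $i=j=q-2$ and is $0$ otherwise. So any multipliers with $v_x\bar v_x=\lambda(x)$ and $v_\infty=1$ give the required code.

We construct two functions $K\to\mathbb F_2$ with no common zero, and then realise both in the form $\operatorname{tr}(c\lambda)$.

**Step 1: products of linear functions.** Let $\operatorname{Tr}(z)=\operatorname{tr}(z+\bar z)$ be the trace from $K$ to $\mathbb F_2$, and put $L_a(x)=\operatorname{Tr}(ax)$. For functions $F,G:K\to\mathbb F_2$, write $F\equiv G$ if $F-G=\operatorname{Tr}(p(x))$ for some $p\in K[X]$ of degree less than $q/2$. Thus $1\equiv0$ and $L_a\equiv 0$. For $c\in\mathbb F_q$ and $e\in K$, write

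$$
[c,e]=\operatorname{tr}(cx^{q+1})+\operatorname{Tr}(ex^{q+2}).
$$

Since $\operatorname{Tr}$ is invariant under squaring, pairing $d$ with $2h-d$ gives

$$
\operatorname{Tr}(y)\operatorname{Tr}(z)=\sum_{d=0}^{2h-1}\operatorname{Tr}(yz^{2^d})
=\operatorname{Tr}(yz)+\sum_{d=1}^{h-1}\operatorname{Tr}(yz^{2^d}+y^{2^d}z)+\operatorname{Tr}(y\bar z).
$$

Put $y=ax$ and $z=bx$. The terms with $d\le h-2$ are traces of polynomials of degree at most $1+q/4<q/2$. Squaring the argument of the term $d=h-1$, we get

$$
L_aL_b\equiv[\,a\bar b+\bar ab,\ a^2\bar b+\bar ab^2\,]. \tag{5}
$$

**Step 2: two functions with no common zero.** Take $\theta\in K$ with $\theta+\bar\theta=1$, and put $\nu=\theta\bar\theta\in\mathbb F_q^*$, so that $\theta^2=\theta+\nu$. Since $h\ge3$, the two $\mathbb F_2$-linear equations $\operatorname{tr}(w)=\operatorname{tr}(w/\nu)=0$ have a nonzero solution $w\in\mathbb F_q$. Hence there are $\rho,\sigma\in\mathbb F_q$ with

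$$
\rho^2+\rho=w,\qquad \sigma^2+\sigma=w/\nu,
$$

and $\rho\notin\{0,1\}$. Define

$$
Q_1=1+L_1L_\theta,\qquad
Q_\rho=1+(1+L_1)L_{\rho\bar\theta}+(1+L_\theta)L_{\sigma\theta}.
$$

If $Q_1(x)=0$, then $L_1(x)=L_\theta(x)=1$, and so $Q_\rho(x)=1$. Thus $Q_1$ and $Q_\rho$ have no common zero.

By (5),

$$
L_1L_\theta\equiv[1,\ 1+\nu],\qquad
L_1L_{\rho\bar\theta}\equiv[\rho,\ \rho^2(1+\nu)+w\theta],\qquad
L_\theta L_{\sigma\theta}\equiv[0,\ w\theta].
$$

So $Q_c\equiv[c,\ c^2\beta^2]$ for both $c\in\{1,\rho\}$, where $\beta=\sqrt{1+\nu}$. That is, there are polynomials $p_1,p_\rho$ of degree less than $q/2$ with

$$
Q_c(x)=\operatorname{tr}(cx^{q+1})+\operatorname{Tr}\bigl(c\beta x^{1+q/2}+p_c(x)\bigr).
$$

**Step 3: the polynomial $g$.** The linear system

$$
cA+\sqrt c\,B=p_c\qquad(c=1,\rho)
$$

has determinant $\sqrt\rho+\rho\ne0$. It therefore has a solution $A,B\in K[X]$ with both degrees less than $q/2$. Put

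$$
g=\beta X^{1+q/2}+A+B^2 .
$$

Then $\deg g<q$. Since $\operatorname{Tr}(cB(x)^2)=\operatorname{Tr}(\sqrt c\,B(x))$, we have

$$
\operatorname{tr}(c\lambda(x))=\operatorname{tr}(cx^{q+1})+\operatorname{Tr}(cg(x))=Q_c(x)\qquad(c=1,\rho).
$$

A zero of $\lambda$ would be a common zero of $Q_1$ and $Q_\rho$, so $\lambda$ has none. ∎

**Consequence.** A self-orthogonal $[n,k]$ MDS code over $\mathbb F_{q^2}$ yields an $[\![n,n-2k,k+1]\!]_q$ quantum MDS code [7, Corollary 19]. So $[\![q^2+1,\,q^2-2q+3,\,q]\!]_q$ codes exist for all even $q\ge8$. This answers a question of Fang and Fu [5] for every $q$ except $q=4$.
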